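\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{rem}[lem]{Remark}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\om}{\Omega}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\rt}{\mathbb{R}^3}
\newcommand{\eps}{\varepsilon}
\newcommand{\epsu}{\underline{\eps}}
\newcommand{\epso}{\overline{\eps}}
\newcommand{\epsh}{\hat{\eps}}
\newcommand{\cp}{c_{\mathtt{p}}}
\newcommand{\cpc}{c_{\mathtt{p},\circ}}
\newcommand{\cmt}{c_{\mathtt{m,t}}}
\newcommand{\cmn}{c_{\mathtt{m,n}}}
\newcommand{\cmte}{c_{\mathtt{m,t},\eps}}
\newcommand{\crot}{c_{\mathtt{rot}}}
\newcommand{\Lt}{\mathsf{L}^2}
\newcommand{\Ho}{\mathsf{H}^1}
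\newcommand{\Hoc}{\mathring{\mathsf{H}}^1}
\newcommand{\Rs}{\mathsf{R}}
\newcommand{\Rc}{\mathring{\mathsf{R}}}
\newcommand{\Ds}{\mathsf{D}}
\newcommand{\Dc}{\mathring{\mathsf{D}}}
\newcommand{\no}[1]{|#1|_{\om}}
\newcommand{\noe}[1]{|#1|_{\om,\eps}}
\newcommand{\scp}[2]{\langle#1,#2\rangle_{\om}}

\title{\sc On Maxwell's Constants in Convex Domains:\\
Universal Gaps and a Sharp Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pauly showed that the tangential Maxwell constant of a bounded convex domain
in three dimensions lies between the constants of Friedrichs and Poincar\'e,
and conjectured that it equals neither. We prove that it is at least $3/\sqrt7$
times the former and at most $\sqrt{7/11}$ times the latter. We also prove that
it is at most the circumradius divided by the first zero of the Bessel function
$J_0$, and that this last bound is sharp.
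\end{abstract}

\tableofcontents

\section{Introduction}

Let $\om\subset\rt$ be a bounded convex domain with boundary $\Gamma$.
The Maxwell constants $\cmt$ and $\cmn$ are the smallest numbers $c$ such that
$$\int_\om|V|^2\leq c^2\int_\om\big(|\rot V|^2+|\div V|^2\big)$$
for all vector fields with zero tangential trace, respectively zero normal trace.
Let $\cpc$ and $\cp$ be the best constants in Poincar\'e's inequality for
functions with zero trace, respectively zero mean. The main theorem of
Pauly \cite{pauly} states that
\begin{equation}\label{old}
\cpc\leq\cmt\leq\cmn=\cp\leq\diam(\om)/\pi,
\end{equation}
the last step being the inequality of Payne and Weinberger \cite{pw,bebendorf}.
This determines $\cmn$. For the other constant Pauly conjectured
$\cpc<\cmt<\cp$, see \cite[Remark 11]{pauly}.

Several related results are known. For smooth convex domains $\cmt\leq\cp$ also
follows from earlier work of Guerini and Savo \cite{gs} on differential forms;
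see \cite{paulynd,licht} for nonsmooth domains in any dimension.
Zhang \cite{zhang} obtained $\cmt<\cp$ for strictly convex $C^{1,1}$-domains.
Rohleder \cite{rohleder} showed for all bounded Lipschitz domains that three
Maxwell eigenvalues lie strictly below the first Dirichlet eigenvalue, which gives
$\cpc<\cmt$. Ferraresso and Marletta \cite{fm} obtained the strict inequality
between the least spectral points for more general open sets. Bounds by the axes
of ellipsoids, with non-sharp constants, are due to Savo \cite{savo} and to
Henrot, Mazari-Fouquer, Privat and Stantejsky \cite{hmps}.
The best bounds for $\cmt$ in terms of $\cp$ or the diameter that we know of are
still those in \eqref{old}, compare \cite[Lemma 2.2, Corollary 2.3]{hmps}.

Our first result separates $\cmt$ from both of its neighbours in \eqref{old}
by universal factors. For every bounded convex domain
\begin{equation}\label{newone}
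\frac{3}{\sqrt7}\,\cpc\leq\cmt\leq\sqrt{\frac7{11}}\,\cp
\leq\sqrt{\frac7{11}}\,\frac{\diam(\om)}{\pi}.
\end{equation}
In particular, Pauly's conjecture is true. We do not claim that the factors
$3/\sqrt7\approx1.134$ and $\sqrt{7/11}\approx0.798$ are optimal, but they cannot
be replaced by $1.146$ and $0.765$, respectively.

Our second result is a sharp geometric bound. If $R_\om$ is the radius of the
smallest closed ball containing $\om$ and $j=2.4048\ldots$ is the first positive
zero of $J_0$, then
\begin{equation}\label{newtwo}
\cmt\leq R_\om/j.
\end{equation}
Flat circular cylinders show that $1/j$ is optimal. For centrally symmetric
convex domains \eqref{newtwo} reads $\cmt\leq\diam(\om)/(2j)$, which is the
optimal Payne--Weinberger inequality for Maxwell's equations in this class.
Both results carry over to inhomogeneous, anisotropic media,
see Theorem \ref{main}.

For \eqref{newone} we test with eigenfunctions multiplied by coordinates, a device
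of Payne, P\'olya and Weinberger \cite{ppw}. We combine them with the fields
$ue_i$ used in \cite{pauly,rohleder} and with the fields $e_i\times E$, which
correspond to the contractions of eigenforms used in \cite{gs}. For \eqref{newtwo}
we start from the classical boundary identities behind Gaffney's inequality
\cite{grisvard,abdg} and from multipliers of Rellich type. The new point is a
choice of Bessel weights for which their sum has a sign at every point.

\section{Preliminaries}

Unless stated otherwise, $\om\subset\rt$ is a bounded convex domain and all
functions are real. We follow the notation of \cite{pauly}. The scalar product
and norm of $\Lt=\Lt(\om)$ are $\scp{\cdot}{\cdot}$ and $\no{\cdot}$.
The Sobolev spaces of $\na$, $\rot$ and $\div$ are $\Ho$, $\Rs$ and $\Ds$,
the closures of the test functions in them are $\Hoc$, $\Rc$ and $\Dc$, and a
subscript $0$ marks the kernel of the operator. We write $r:=|x|$ and
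$\p_UV:=(U\cdot\na)V$, and $e_1,e_2,e_3$ is the standard basis.

A medium is a measurable symmetric matrix field $\eps$ with
$\epsu^{-2}\id\leq\eps\leq\epso^2\id$ for some $\epsu,\epso>0$. We put
$\noe{E}^2:=\scp{\eps E}{E}$ and $\epsh:=\max\{\epsu,\epso\}\geq1$,
and let $\cmte$ be the best constant in
$$\forall\,E\in\Rc\cap\eps^{-1}\Ds\qquad
\noe{E}\leq\cmte\big(\no{\rot E}^2+\no{\div\eps E}^2\big)^{1/2}.$$

We use the following standard facts, collected in \cite[Section 2]{pauly}.
The embedding $\Rc\cap\Ds\hookrightarrow\Lt$ is compact, we have
$\Rc_0=\na\Hoc$, $\Rs_0=\na\Ho$ and $\Dc_0=\rot\Rc$,
and the Helmholtz decompositions
\begin{equation}\label{helm}
\Lt=\na\Hoc\oplus_\eps\eps^{-1}\Ds_0=\na\Ho\oplus_\eps\eps^{-1}\Dc_0
\end{equation}
are orthogonal with respect to $\scp{\eps\,\cdot}{\cdot}$.

Let $\lambda_1=\cpc^{-2}$ be the first Dirichlet eigenvalue of $-\Delta$.
The Neumann eigenvalues are $0=\mu_1<\mu_2=\cp^{-2}\leq\mu_3\leq\dots$, with
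orthonormal eigenfunctions $u_k$. The fields $G^k:=\mu_k^{-1/2}\na u_k$,
$k\geq2$, form an orthonormal basis of $\na\Ho$.
The Maxwell eigenvalues $0<\alpha_1\leq\alpha_2\leq\dots$ come with orthonormal
bases $(E^k)$ of $\Ds_0$ and $(H^k)$ of $\Dc_0$ such that
$$E^k\in\Rc,\quad H^k\in\Rs,\qquad
\rot E^k=\sqrt{\alpha_k}\,H^k,\quad\rot H^k=\sqrt{\alpha_k}\,E^k.$$
Expansion in these bases shows that $\crot:=\alpha_1^{-1/2}$ is the best
constant in
\begin{equation}\label{rotest}
\forall\,V\in(\Rc\cap\Ds_0)\cup(\Rs\cap\Dc_0)\qquad\no{V}\leq\crot\no{\rot V}.
\end{equation}
A dilation of $\om$ multiplies all these eigenvalues by the same factor.
We may therefore normalize any one of the positive eigenvalues to be $1$.

\section{The Maxwell Estimates}

We need two known lemmas. The first is \cite[Lemma 1]{pauly}. The second is
Gaffney's inequality for convex domains, see \cite[Theorem 2.17]{abdg} and
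\cite[Lemma 3]{pauly}.

\begin{lem}\label{irrot}
If $E\in\na\Hoc\cap\eps^{-1}\Ds$ and $H\in\na\Ho\cap\eps^{-1}\Dc$, then
$$\noe{E}\leq\epsu\cpc\no{\div\eps E},\qquad\noe{H}\leq\epsu\cp\no{\div\eps H}.$$
\end{lem}

\begin{lem}\label{gaffney}
Every $E\in\Rc\cap\Ds$ lies in $\Ho$ and satisfies
$\no{\na E}^2\leq\no{\rot E}^2+\no{\div E}^2$.
\end{lem}

Our first estimate for solenoidal fields replaces the inequality
$\alpha_1\geq\mu_2$ of \cite{pauly}.

\begin{lem}\label{neumann}
We have $\alpha_1\geq\mu_2+\frac47\mu_3$. In particular,
$\crot\leq\sqrt{7/11}\,\cp$.
\end{lem}

\begin{proof}
Normalize $\alpha_1=1$ and put $E:=E^1$, $H:=H^1$. Then $\rot E=H$, $\rot H=E$
and $\no{E}=\no{H}=1$. Lemma \ref{gaffney} gives $\no{\na E}\leq1$.
The field $F:=x\times E$ satisfies $\rot F=-2E-\p_xE$. Let
$\beta:=\scp{F}{H}$. Since $E$ and $r^2E$ belong to $\Rc$, partial
integration gives
\begin{equation}\label{beta}
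\begin{aligned}
\beta&=\scp{\rot F}{E}=-2-\scp{\p_xE}{E},\\
\no{rE}^2&=\scp{\rot(r^2E)}{H}=2\beta+\no{rH}^2.
\end{aligned}
\end{equation}
For $i=1,2,3$ consider
$$W_i:=5e_i\times E-2x_iH=7e_i\times E-2\rot(x_iE).$$
Then $\rot W_i=-5\p_iE-2e_i\times H-2x_iE$. We expand the squares, using
$\sum_i|e_i\times V|^2=2|V|^2$ and $\sum_i\p_iE\times e_i=-H$, and then
insert \eqref{beta}:
\begin{align*}
\sum_i\no{W_i}^2&=50-20\beta+4\no{rH}^2,\\
\sum_i\no{\rot W_i}^2
&=25\no{\na E}^2+8+4\no{rE}^2-20+20\scp{\p_xE}{E}-8\beta\\
&=25\no{\na E}^2-52-20\beta+4\no{rH}^2.
\end{align*}
Let $P$ be the orthogonal projector onto $\na\Ho$. As $\rot(x_iE)\in\Dc_0$,
we have $PW_i=7P(e_i\times E)$. The field $(1-P)W_i\in\Rs\cap\Dc_0$ has the same
rotation as $W_i$, so its norm is at most $\no{\rot W_i}$ by \eqref{rotest}. Hence
\begin{equation}\label{mass}
49\sum_i\no{P(e_i\times E)}^2\geq\sum_i\big(\no{W_i}^2-\no{\rot W_i}^2\big)
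=102-25\no{\na E}^2\geq77.
\end{equation}
For $k\geq2$ define
$$a_k:=\sum_i\scp{e_i\times E}{G^k}^2=\Big|\int_\om E\times G^k\Big|^2\leq1.$$
By \eqref{mass}, $\sum_ka_k\geq11/7$. Approximating $E$ in $\Rs$ by test fields
shows $e_i\times E\in\Dc$ and $\div(e_i\times E)=-H_i$. Therefore
$\mu_ka_k=\sum_i\scp{H_i}{u_k}^2$, and Bessel's inequality yields
$$1\geq\sum_{k\geq2}\mu_ka_k\geq\mu_3\sum_{k\geq2}a_k-(\mu_3-\mu_2)a_2
\geq\mu_2+\frac47\mu_3,$$
as claimed.
\end{proof}

We turn to the circumradius. For $r<j$ we introduce the weights
$$z:=\frac{rJ_0(r)}{J_1(r)},\qquad\theta:=\frac{z(2-z)}{r^2}.$$
Since $z$ is an analytic function of $r^2$ with $z(0)=2$, both are smooth
functions of $x$ in the ball $\{r<j\}$. From $J_0'=-J_1$ and $J_1'=J_0-J_1/r$
we get
\begin{equation}\label{riccati}
rz'=2z-z^2-r^2.
\end{equation}

\begin{lem}\label{bessel}
For $0<r<j$ we have $0<z<2$ and
$$4-z^2\leq r^2\leq4(2-z)\leq(3-z)(4-z).$$
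\end{lem}

\begin{proof}
The functions $J_0,\dots,J_3$ are positive on $(0,j)$. The three-term recurrence
gives $2-z=rJ_2/J_1>0$ and $4(2-z)-r^2=r^2J_3/J_1>0$. The function
$$J_1^2\,(r^2+z^2-4)=r^2(J_0^2+J_1^2)-4J_1^2$$
vanishes at $0$ and has the derivative $2rJ_2^2\geq0$. Finally,
$(3-z)(4-z)-4(2-z)=z^2-3z+4>0$.
\end{proof}

The next lemma is the core of the proof of \eqref{newtwo}. It is a local
statement and is proved in the appendix.

\begin{lem}\label{current}
Let $E,H$ be smooth solutions of $\rot E=H$, $\rot H=E$ in an open subset of
$\{r<j\}$. Put $F:=x\times E$, $\chi:=x\cdot H$ and
\begin{equation}\label{X}
\begin{aligned}
X:={}&z(4-z)\,\p_HH+2z\,\p_FH+\theta\,(\p_FF+\chi F)+z\,\p_EE\\
&+4(1-z)\,H\times E+(1+\theta)\,E\times F
+4(1-z+\theta)\,\chi H+2(1-\theta)\,\chi F.
\end{aligned}
\end{equation}
Then $\div X\geq0$. If $\div X$ vanishes identically, then so does $E$.
\end{lem}

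\begin{lem}\label{radius}
We have $\alpha_1\geq j^2/R_\om^2$, that is, $\crot\leq R_\om/j$.
\end{lem}

\begin{proof}
First let $\Gamma$ be smooth, and suppose that the claim fails. After a dilation
and a translation we have $\alpha_1=1$ and $\overline\om\subset\{r<j\}$.
The eigenfields $E:=E^1$ and $H:=H^1$ are smooth up to the boundary by elliptic
regularity \cite[Corollary 2.15]{abdg}. Let $\nu$ be the outer unit normal and
$S(U,V):=V\cdot\p_U\nu$ the second fundamental form. By convexity $S$ is
positive semi-definite.

On $\Gamma$ the field $E$ is normal and $H$ is tangential. So $F$, $H\times E$
and $E\times F$ are tangential as well. For tangential fields $U,V$,
differentiating $\nu\cdot V=0$ along $U$ gives $\nu\cdot\p_UV=-S(U,V)$.
Writing $E=\eta\nu$ on $\Gamma$, we have $0=\div E=\nu\cdot\p_\nu E+\eta\tr S$,
and thus $\nu\cdot\p_EE=-|E|^2\tr S$. Since
$S(F,F)\leq|F|^2\tr S\leq r^2|E|^2\tr S$, the field \eqref{X} satisfies
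on $\Gamma\setminus\{0\}$
\begin{align*}
-\nu\cdot X&=z(4-z)S(H,H)+2zS(H,F)+\theta S(F,F)+z|E|^2\tr S\\
&\geq z\Big((4-z)S(H,H)+2S(H,F)+\frac{3-z}{r^2}S(F,F)\Big).
\end{align*}
This is non-negative because $r^2\leq(3-z)(4-z)$. By Gauss' theorem
$\int_\om\div X\leq0$. Lemma \ref{current} now forces $E=0$, a contradiction.

In the general case choose smooth convex domains $\om_k\subset\om$ such that each
compact subset of $\om$ lies in $\om_k$ for large $k$, see
\cite[Section 3.4]{schneider}. Let $H:=H^1$ be the eigenfield of $\om$, and let
$V_k$ be the orthogonal projection of $H|_{\om_k}$ onto $\Dc_0(\om_k)$, extended
by zero. Then $\rot V_k=\rot H$ in $\om_k$. The smooth case, \eqref{rotest}
and $R_{\om_k}\leq R_\om$ give
$$\no{V_k}\leq\frac{R_\om}{j}\no{\rot H}=\frac{R_\om}{j}\sqrt{\alpha_1}.$$
A subsequence converges weakly in $\Lt$ to some $V$ with the same bound, and
$\rot V=\rot H$ in the sense of distributions in $\om$. Hence
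$V-H\in\Rs_0=\na\Ho$ is orthogonal to $H$, so that
$1=\no{H}\leq\no{V}\leq R_\om\sqrt{\alpha_1}/j$.
\end{proof}

The passage from solenoidal to general fields is the same as in
\cite{pauly,pauly3d}.

\begin{theo}\label{upper}
All $E\in\Rc\cap\eps^{-1}\Ds$ and $H\in\Rs\cap\eps^{-1}\Dc$ satisfy
\begin{align*}
\noe{E}^2&\leq\epsu^2\cpc^2\no{\div\eps E}^2+\epso^2\crot^2\no{\rot E}^2,\\
\noe{H}^2&\leq\epsu^2\cp^2\no{\div\eps H}^2+\epso^2\crot^2\no{\rot H}^2,
\end{align*}
where $\crot\leq\min\{\sqrt{7/11}\,\cp,\;R_\om/j\}$.
\end{theo}

\begin{proof}
The bound for $\crot$ is given by Lemmas \ref{neumann} and \ref{radius}.
Split $E=\na\varphi+V$ by \eqref{helm}, with $\varphi\in\Hoc$ and
$\eps V\in\Ds_0$. Lemma \ref{irrot} gives
$\noe{\na\varphi}\leq\epsu\cpc\no{\div\eps E}$. Split further $V=\na\psi+V_0$
with $\psi\in\Hoc$ and $V_0\in\Rc\cap\Ds_0$. Then $\rot V_0=\rot E$, and by
\eqref{rotest}
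$$\noe{V}^2=\scp{\eps V}{V_0}\leq\epso\noe{V}\no{V_0}
\leq\epso\crot\noe{V}\no{\rot E}.$$
Since $\noe{E}^2=\noe{\na\varphi}^2+\noe{V}^2$, the first estimate follows.
For $H$ repeat the argument with $\Ho,\Rs,\Dc_0$ in place of $\Hoc,\Rc,\Ds_0$.
\end{proof}

A variant of the proof of Lemma \ref{neumann} gives the lower bound.

\begin{theo}\label{lower}
We have $\alpha_1+\alpha_2+\frac47\alpha_3\leq2\lambda_1$ and
$$\frac3{\sqrt7}\,\cpc\leq\crot\leq\epsu\,\cmte.$$
\end{theo}

\begin{proof}
Normalize $\lambda_1=1$ and choose $u\in\Hoc$ with $-\Delta u=u$ and
$\no{u}=\no{\na u}=1$. Partial integration gives
$$\scp{\p_xu}{u}=-\frac32,\qquad
\no{r\na u}^2=\no{ru}^2-2\scp{\p_xu}{u}=\no{ru}^2+3.$$
The fields $W_i:=5ue_i-2x_i\na u=7ue_i-2\na(x_iu)$ satisfy
$\div W_i=3\p_iu+2x_iu$. Therefore
\begin{align*}
\sum_i\no{W_i}^2&=75+30+4\no{r\na u}^2=117+4\no{ru}^2,\\
\sum_i\no{\div W_i}^2&=9-18+4\no{ru}^2.
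\end{align*}
Now let $P$ be the orthogonal projector onto $\Ds_0$. Then $PW_i=7P(ue_i)$, and
$\no{(1-P)W_i}\leq\no{\div W_i}$ by Lemma \ref{irrot}. It follows that
$49\sum_i\no{P(ue_i)}^2\geq126$. So the numbers
$$a_k:=\sum_i\scp{ue_i}{E^k}^2=\Big|\int_\om uE^k\Big|^2\leq1$$
have a sum of at least $18/7$. Since
$\sqrt{\alpha_k}\scp{ue_i}{E^k}=\scp{\na u\times e_i}{H^k}$,
Bessel's inequality yields
$$2\geq\sum_k\alpha_ka_k
\geq\alpha_3\sum_ka_k-(\alpha_3-\alpha_1)a_1-(\alpha_3-\alpha_2)a_2
\geq\alpha_1+\alpha_2+\frac47\alpha_3.$$
This proves the first claim, and with it $9\alpha_1\leq7\lambda_1$, that is,
$3\cpc/\sqrt7\leq\crot$.

Finally, choose $\varphi\in\Hoc$ such that $E:=E^1-\na\varphi$ satisfies
$\div\eps E=0$. As $E^1$ is orthogonal to $\na\varphi$, we get
$\epsu\noe{E}\geq\no{E}\geq\no{E^1}=\crot\no{\rot E}$.
Thus $\crot\leq\epsu\cmte$.
\end{proof}

Theorem \ref{lower} shows $\cpc<\crot$, so Theorem \ref{upper} gives
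$\cmte\leq\epsh\crot$. Together with $\cmn=\cp\leq\diam(\om)/\pi$ from
\eqref{old}, we arrive at our main result.

\begin{theo}\label{main}
For every bounded convex domain $\om\subset\rt$ and every medium $\eps$
$$\frac3{\sqrt7}\,\frac{\cpc}{\epsh}\leq\cmte
\leq\epsh\min\Big\{\sqrt{\frac7{11}}\,\cp,\;\frac{R_\om}{j}\Big\}.$$
For $\eps=\id$ we have $\cmt=\crot\leq R_\om/j$ and
$$\cpc<\frac3{\sqrt7}\,\cpc\leq\cmt\leq\sqrt{\frac7{11}}\,\cp<\cmn=\cp
\leq\frac{\diam(\om)}{\pi}.$$
\end{theo}

For comparison, the bounds in \cite[Theorem 9]{pauly} are
$\cpc/\epsh^3\leq\cmte\leq\epsh\cp$.

\begin{rem}
\begin{itemize}
\item[\bf(i)]
The constant $1/j$ is optimal. Let $\rho:=(x_1^2+x_2^2)^{1/2}$. In the centrally
symmetric cylinder $\{\rho<1,\,|x_3|<\delta\}$ the field $E=J_0(j\rho)e_3$ lies in
$\Rc\cap\Ds_0$ and solves $\rot\rot E=j^2E$. Hence $\cmt\geq1/j$, while
$R_\om=\diam(\om)/2=\sqrt{1+\delta^2}\to1$ as $\delta\to0$.
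\item[\bf(ii)]
For small $\delta$ this cylinder has $\sqrt{\mu_2}=1.8411\ldots$, the first
positive zero of $J_1'$, so $\cmt/\cp>0.765$. The unit ball has
$\sqrt{\lambda_1}=\pi$ and the classical value $\sqrt{\alpha_1}=2.7437\ldots$,
so $\cmt/\cpc<1.146$. Thus the factors $\sqrt{7/11}$ and $3/\sqrt7$ comparing
$\cmt$ with $\cp$ and $\cpc$ are within $4.2\%$ and $1\%$ of the optimal ones.
\end{itemize}
\end{rem}

\begin{rem}
The proof of Theorem \ref{lower} applies verbatim to every bounded Lipschitz
domain with connected boundary. It needs only that $\alpha_1>0$, that
$(E^k)$ is an orthonormal basis of $\Ds_0$, and that $(H^k)$ is orthonormal.
\end{rem}

\begin{rem}
\begin{itemize}
\item[\bf(i)]
The supremum of $\cmt/\diam(\om)$ over all bounded convex domains lies between
$1/(2j)=0.2079\ldots$ and $\sqrt{7/11}/\pi=0.2539\ldots$, whereas \eqref{old}
gives the upper bound $0.3183\ldots$. We expect that the supremum equals $1/(2j)$,
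but have proved this only among domains with $\diam(\om)=2R_\om$.
\item[\bf(ii)]
It is conjectured in \cite{hmps} that $|\Gamma|\,\alpha_1\geq2\pi j^2$ for convex
domains, where $|\Gamma|$ is the surface area. Lemma \ref{radius} proves this
whenever $|\Gamma|\geq2\pi R_\om^2$.
\end{itemize}
\end{rem}

\appendix
\section{Appendix: The Pointwise Estimate}

We prove Lemma \ref{current} by writing $\div X$ as a sum of four non-negative
quadratic forms. Note that
$$\div E=\div H=0,\qquad\div F=-\chi,\qquad\rot F=-2E-\p_xE.$$
By continuity it suffices to consider a point $x\neq0$. Formula \eqref{X} is
covariant under rotations, so we choose Cartesian coordinates in which this point
is $x=re_1$. For a vector field $V$ let
$$V':=V-V_1e_1,\qquad\div'V:=\p_2V_2+\p_3V_3,\qquad
\sigma_V:=(\p_2V_2-\p_3V_3,\;\p_2V_3+\p_3V_2),$$
and let $\na':=(0,\p_2,\p_3)$. At the point $x$ we abbreviate
$$m:=\p_1E_1,\quad n:=\p_1H_1,\quad f:=e_1\times E,\quad h:=H',\quad
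v:=e_1\times\na E_1,\quad q:=\na'H_1.$$

The identities $\p_1V=\na V_1+\rot V\times e_1$ and
$\p_iF=e_i\times E+re_1\times\p_iE$ give $|\sigma_F|=r|\sigma_E|$ and
$$\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccccc}
V&\p_1V_1&\na'V_1&\p_1V'&\div'V&(\rot V)_1\\\hline
H&n&q&q-f&-n&E_1\\
E&m&v\times e_1&(v+h)\times e_1&-m&H_1\\
F&0&-f&f+r(v+h)&-rH_1&-2E_1-rm
\end{array}$$
These entries determine $T(U,V):=\sum_{i,k}\p_iU_k\,\p_kV_i$ through the
algebraic identity
\begin{align*}
T(U,V)={}&\p_1U_1\,\p_1V_1+\na'U_1\cdot\p_1V'+\na'V_1\cdot\p_1U'\\
&+\tfrac12\div'U\,\div'V-\tfrac12(\rot U)_1(\rot V)_1
+\tfrac12\sigma_U\cdot\sigma_V.
\end{align*}

Write \eqref{X} as $X=\sum_{i=1}^8w_iX_i$, where $X_1,\dots,X_8$ are
$$\p_HH,\quad\p_FH,\quad\p_FF+\chi F,\quad\p_EE,\quad
H\times E,\quad E\times F,\quad\chi H,\quad\chi F.$$
Their divergences are, in this order, $T(H,H)$, $T(F,H)$, $T(F,F)-\chi^2$,
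$T(E,E)$, $|E|^2-|H|^2$, $F\cdot H-E\cdot\rot F$, $H\cdot\na\chi$ and
$F\cdot\na\chi-\chi^2$. With $F=rf$ and $\na\chi=H+r\na H_1$ at $x$ we obtain
\begin{align*}
\div X_1&=2q\cdot(q-f)+\tfrac32n^2-\tfrac12E_1^2+\tfrac12|\sigma_H|^2,\\
\div X_2&=|f|^2+rq\cdot(v+h)+\tfrac r2nH_1+E_1^2+\tfrac r2mE_1
 +\tfrac12\sigma_H\cdot\sigma_F,\\
\div X_3&=-2|f|^2-2rf\cdot(v+h)-\tfrac12r^2H_1^2-\tfrac12(2E_1+rm)^2
 +\tfrac12|\sigma_F|^2,\\
\div X_4&=2v\cdot(v+h)+\tfrac32m^2-\tfrac12H_1^2+\tfrac12|\sigma_E|^2,\\
\div X_5&=|f|^2-|h|^2+E_1^2-H_1^2,\\
\div X_6&=2|f|^2+rf\cdot(v+2h)+2E_1^2+rmE_1,\\
\div X_7&=|h|^2+rq\cdot h+H_1^2+rnH_1,\\
\div X_8&=rf\cdot(h+rq)-r^2H_1^2.
\end{align*}
For a radial function $w$ put $\dot w:=r^{-1}\,dw/dr$, so that
$$\div X=\sum_{i=1}^8\big(w_i\div X_i+\dot w_i\,x\cdot X_i\big).$$
Let $d:=2-z$ and $\tau:=1-\theta$. Then $r^2\theta=zd$, and \eqref{riccati} gives
$\dot z=-\tau$ and $r^2\dot\theta=2z\tau-2$. The remaining ingredients are
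$$\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccc}
i&w_i&\dot w_i&x\cdot X_i\\\hline
1&z(4-z)&-2d\tau&r(nH_1+q\cdot h)\\
2&2z&-2\tau&r^2q\cdot f\\
3&\theta&\dot\theta&-r^2|f|^2\\
4&z&-\tau&r(mE_1+v\cdot f)\\
5&4(1-z)&4\tau&-rf\cdot h\\
6&1+\theta&\dot\theta&r^2|f|^2\\
7&4(1-z+\theta)&4\tau+4\dot\theta&r^2H_1^2\\
8&2\tau&-2\dot\theta&0
\end{array}$$
Apart from the terms containing $\sigma$, the coefficients of $\div X$ are therefore
$$\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l}
\text{term}&\text{coefficient}&\text{value}\\\hline
|q|^2&2w_1&2w_1\\
q\cdot v&rw_2&2rz\\
|v|^2,\ v\cdot h&2w_4&2z\\
q\cdot f&-2w_1+r^2(\dot w_2+w_8)&-2w_1\\
q\cdot h&r(\dot w_1+w_2+w_7)&2w_1d/r\\
v\cdot f&r(-2w_3+\dot w_4+w_6)&0\\
|f|^2&w_2-2w_3+w_5+2w_6+r^2(\dot w_6-\dot w_3)&2(3-z)\\
f\cdot h&r(-2w_3-\dot w_5+2w_6+w_8)&2zd/r\\
|h|^2&w_7-w_5&4zd/r^2\\\hline
m^2&\frac32w_4-\frac12r^2w_3&z(1+z)/2\\
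mE_1&r(\frac12w_2-2w_3+\dot w_4+w_6)&rz\\
E_1^2&-\frac12w_1+w_2-2w_3+w_5+2w_6&d(6-z)/2\\\hline
n^2&\frac32w_1&\frac32w_1\\
nH_1&r(\dot w_1+\frac12w_2+w_7)&b\\
H_1^2&-\frac12r^2w_3-\frac12w_4-w_5+w_7+r^2(\dot w_7-w_8)&c
\end{array}$$
where
$$b:=r\big(2\theta(4-z)-z\big),\qquad
c:=2r^2+4\theta(1-2z)+\tfrac52z(1+z)-8.$$
In terms of $t:=q+h/r$ and $y:=f+zh/r$ this says that $\div X=Q_1+Q_2+Q_3+Q_4$ with
\begin{align*}
Q_1&:=2z|v|^2+2rz\,t\cdot v+2w_1|t|^2-2w_1\,t\cdot y+2(3-z)|y|^2,\\
Q_2&:=\tfrac12z(1+z)m^2+rz\,mE_1+\tfrac12d(6-z)E_1^2,\\
Q_3&:=\tfrac32w_1n^2+b\,nH_1+c\,H_1^2,\\
Q_4&:=\frac z2\Big((4-z)|\sigma_H|^2+2\sigma_H\cdot\sigma_F
 +\frac{3-z}{r^2}|\sigma_F|^2\Big).
\end{align*}

We determine the signs with Lemma \ref{bessel}. Completing the square in $v$
and using $r^2\leq4d$, which gives $2w_1-zr^2/2\geq4z$, we find
$$Q_1\geq2z\,|v+\tfrac r2t|^2+4z|t|^2-2z(4-z)\,t\cdot y+2(3-z)|y|^2.$$
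The right-hand side is positive definite in $(v,t,y)$, because
$$8(3-z)-z(4-z)^2=4d+2d^2+d^3>0.$$
The form $Q_2$ is positive definite, since $r^2z\leq4dz<(1+z)\,d\,(6-z)$.
The form $Q_4$ is non-negative, since $r^2\leq(3-z)(4-z)$.

For $Q_3$ put $s:=r^2/d$. Then $2+z\leq s\leq4$ and $\theta=z/s$, so that
$$c=2ds+\frac{4z(1-2z)}{s}+\frac52z(1+z)-8,\qquad
b^2=\frac{dz^2(8-2z-s)^2}{s}.$$
For fixed $z$ the expression for $c$ increases with $s\geq2$. This is clear if
$z\geq1/2$, and otherwise it follows from $2d>3$ and $4z(1-2z)\leq1/2$.
Also $0\leq8-2z-s\leq3d$. Comparing with $s=2+z$ we get
$$c\geq\frac{z(3-z)(6-z)}{2(2+z)},\qquad b^2\leq\frac{9z^2d^3}{2+z}.$$
Since $4-z\geq2d$, $3-z\geq d$ and $6-z\geq3d$, it follows that
$$6w_1c\geq\frac{3z^2(4-z)(3-z)(6-z)}{2+z}\geq\frac{18z^2d^3}{2+z}>b^2.$$
So $Q_3$ is positive definite, and $\div X\geq0$ is proved.

Suppose finally that $\div X$ vanishes identically. Then $Q_1=Q_2=0$, and hence
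$E_1=0$ and $v=0$, at every point $x\neq0$. In coordinate-free form,
$$x\cdot E=0,\qquad x\times\sum_ix_i\na E_i=0.$$
Differentiating the first equation gives $\sum_ix_i\na E_i=-E$, so the second
one becomes $x\times E=0$. Thus $E=0$, and Lemma \ref{current} is proved.
\hfill$\square$

\end{document}
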